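\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{times}
\usepackage{hyperref}

\def\al{\alpha}
\def\ga{\gamma}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\si{\sigma}
\def\pa{\partial}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of Supersonic Gravitational Collapse\\ for Non-Isentropic Gaseous Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Alexander, Had\v{z}i\'c and Schrecker proved that the non-isentropic Euler--Poisson system has a smooth, supersonic, self-similar imploding solution for each adiabatic exponent $\ga\in\big(\frac{19}{12},\frac{11}{6}\big)$. We give a short, self-contained proof of their theorem. It rests on one lower bound for the derivative of the relative velocity, which yields global existence, supersonicity, monotonicity and the far-field asymptotics. Neither combinatorial estimates nor computer assistance are needed. The argument allows the pressure to vanish at the centre to any even order $n\geq4$, the original theorem being the case $n=4$.
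\end{abstract}

\tableofcontents

\section{Introduction}

Smooth motions of a self-gravitating ideal gas with density $\varrho$, velocity $\boldsymbol{u}$, pressure $P$ and gravitational potential $\varphi$ are governed by the non-isentropic Euler--Poisson system:
\begin{align}
	D_t\varrho+\varrho\nabla\cdot\boldsymbol{u} &= 0,\label{E:Con}\\
	\varrho D_t\boldsymbol{u}+\nabla P+\varrho\nabla\varphi &= 0,\label{E:Mom}\\
	D_t\big(P\varrho^{-\ga}\big) &= 0,\label{E:Ent}\\
	\Delta\varphi &= 4\pi\varrho.\label{E:Poi}
\end{align}
Here $D_t=\pa_t+\boldsymbol{u}\cdot\nabla$ and $\ga$ is the adiabatic exponent. A solution implodes if it is initially smooth and its density becomes infinite in finite time.

Self-similar implosion was found numerically for isothermal gas by Larson~\cite{Larson} and Penston~\cite{Penston}. Their solution was constructed rigorously by Guo, Had\v{z}i\'c and Jang~\cite{GHJ}. Isentropic analogues for $1<\ga<\frac43$ were obtained in~\cite{GHJS}, and further isothermal profiles by Sandine~\cite{Sandine}. With variable entropy, collapse can also occur for $\ga>\frac43$, as Lou and Shi~\cite{LouShi} observed numerically. The following result is due to Alexander, Had\v{z}i\'c and Schrecker~\cite{AHS}.

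\begin{theorem}[Main Theorem: Informal statement]\label{T:Informal}
	For each $\ga\in\big(\frac{19}{12},\frac{11}{6}\big)$, the system~\eqref{E:Con}--\eqref{E:Poi} has a smooth, spherically symmetric, supersonic solution on $(-\infty,0)\times\mathbb{R}^3$ whose central density tends to infinity as $t\to0^-$.
\end{theorem}

The pressure of these solutions vanishes at the centre. Implosions with the same feature have since been constructed for the Euler equations without gravity by Chen, Shkoller and Vicol~\cite{CSV}.

The proof in~\cite{AHS}, which is the only one known to us, has three stages. Convergence of the Taylor series at the centre is shown by combinatorial estimates. Five bootstrap inequalities are then propagated to obtain a global solution. Finally, monotonicity of the relative velocity and its limit at infinity are established by further barrier arguments, one of which uses interval arithmetic. Our aim is to replace the first stage by the implicit function theorem and the other two by a single barrier. We take the formulation of the problem from~\cite{AHS}, but use none of its results.

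\subsection{The Self-Similar Problem}

Throughout, $\ga\in\big(\frac{19}{12},\frac{11}{6}\big)$ and $n\geq4$ is an even integer. The scaling parameter $\al$ is fixed by
\begin{align}
	n=\frac{3(2-\ga)\al}{4-3\ga+\al},\qquad\text{that is,}\qquad \al=\frac{n(3\ga-4)}{n+3\ga-6}.\label{E:n}
\end{align}
We use the constants
\begin{align*}
	k &:= \ga-\frac43, & \ell &:= \frac{2k}{n-2}, & c &:= \ell+\frac23, & \beta &:= 1-\frac{\al}{2}.
\end{align*}
For $n=4$ we simply have $\ell=k$. In general,
\begin{align}
	\tfrac14<k<\tfrac12,\qquad 0<\ell\leq k,\qquad n\ell=2k+2\ell.\label{E:Ranges}
\end{align}
Since $c=\frac{2(n+3\ga-6)}{3(n-2)}$ and $\beta=\frac{3(n-2)(2-\ga)}{2(n+3\ga-6)}>0$, we also have
\begin{align}
	2-\ga=\beta c,\qquad \ga-1-\frac{\al}{2}=\beta(1-c),\qquad 4-3\ga+\al=3\beta\ell,\qquad (2-\ga)\al=n\beta\ell.\label{E:Constants}
\end{align}

Let $\boldsymbol{r}\in\mathbb{R}^3$ denote position and set $y=|\boldsymbol{r}|(-t)^{-c}$. The self-similar ansatz of~\cite{AHS} is
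\begin{align}
	\varrho &= (-t)^{-2}\rho(y), & \boldsymbol{u} &= \Big(\frac{\om(y)}{\beta}-c\Big)\frac{\boldsymbol{r}}{-t}, & P &= (-t)^{2c-4}p(y),\label{E:Ansatz}
\end{align}
where $p=\rho^\ga(y^3\rho\om)^{n/3}$ and $\om$ is called the relative velocity. The profile equations are:
\begin{align}
	\rho' &= \frac{\rho(yh-q)}{G},\label{E:rho}\\
	\om' &= \frac{4-3\ga+\al-3\om}{y}-\frac{\om(yh-q)}{G},\label{E:omega}
\end{align}
where
\begin{gather*}
	h := 2\om^2+\Big(\ga-1-\frac{\al}{2}\Big)(\om+2-\ga)-\frac{4\pi\beta^2}{4-3\ga+\al}\rho\om,\\
	q := (2-\ga)\al\beta^2\frac{p}{y\rho\om},\qquad G := \ga\beta^2\frac{p}{\rho}-y^2\om^2.
\end{gather*}
We verify in Section~\ref{SS:Proof} that they produce solutions of~\eqref{E:Con}--\eqref{E:Poi}.

\begin{definition}[Sonic point]
	A point at which $G=0$ is called \emph{sonic}. The flow is \emph{supersonic} wherever $G<0$.
\end{definition}

\subsection{Normalised Variables}

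We work with the quantities
\begin{align}
	w &:= \frac{\om}{\beta}, & x &:= w-\ell, & v &:= c-w=\frac23-x,\label{E:Var1}\\
	g &:= \frac{4\pi}{3\ell}\rho w, & \si &:= \frac{p}{y^2\rho w}, & S &:= 1-\frac{\ga\si}{w}.\label{E:Var2}
\end{align}
Here $v$ measures the rate of infall, $g$ the gravitational force and $\si$ the pressure. The unknowns are $x$ and $g$. They determine the other quantities, since $w=\ell+x$ and, by the formula for $p$,
\begin{align}
	\si=C_0\,y^{n-2}g^{\ga-1+\frac n3}w^{-\ga}\label{E:sigma}
\end{align}
with a constant $C_0=C_0(n,\ga)>0$. For a function $F(y)$ we write
\begin{align*}
	\dot F:=wyF'.
\end{align*}
Under~\eqref{E:Ansatz} this equals $(-t)D_tF$, so the dot is a derivative along particle paths.

\begin{lemma}[The reduced system]\label{L:Reduction}
	Wherever $y,w,g,S>0$, the system~\eqref{E:rho}--\eqref{E:omega} is equivalent to
	\begin{align}
		S\dot x &= v(1-v)-g+(3\ga x-n\ell)\si,\label{E:x}\\
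		\dot g &= -3xg.\label{E:g}
	\end{align}
	Moreover, $G=-y^2\om^2S$.
\end{lemma}

\begin{proof}
The formula for $G$ is immediate, and~\eqref{E:Constants} gives
\begin{align*}
	h=\beta^2\big(2w^2+(1-c)(w+c)-g\big)=\beta^2\big(v(1-v)+3xw-g\big),\qquad q=\beta^2n\ell y\si.
\end{align*}
Hence~\eqref{E:rho} reads
\begin{align}
	-Sw\frac{\dot\rho}{\rho}=v(1-v)+3xw-g-n\ell\si.\label{E:Red1}
\end{align}
Given~\eqref{E:rho}, equation~\eqref{E:omega} is equivalent to
\begin{align}
	\frac{\dot\rho}{\rho}=-3x-\frac{\dot x}{w},\label{E:Red2}
\end{align}
which is~\eqref{E:g}. Given~\eqref{E:Red2}, equation~\eqref{E:Red1} is equivalent to~\eqref{E:x}.
\end{proof}

\subsection{Main Theorem and Methodology}

\begin{theorem}[Main Theorem]\label{T:Main}
	Let $\ga\in\big(\frac{19}{12},\frac{11}{6}\big)$, let $n\geq4$ be even and define $\al$ by~\eqref{E:n}. Then~\eqref{E:rho}--\eqref{E:omega} has a positive solution $(\rho,\om)$ which is real-analytic on $[0,\infty)$, with $\rho(0)=\frac{1}{6\pi}$ and $\om(0)=\frac{4-3\ga+\al}{3}$. The origin is its only sonic point. At every $y>0$ the flow is supersonic and
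	\begin{align*}
		\rho'(y)<0<\om'(y).
	\end{align*}
	Furthermore, for some $\rho_\infty>0$ and as $y\to\infty$,
	\begin{align}
		\rho(y) &= \rho_\infty y^{-\frac{2-\al}{2-\ga}}+O\Big(y^{-\frac32\frac{2-\al}{2-\ga}}\Big), & \om(y) &= 2-\ga+O\Big(y^{-\frac12\frac{2-\al}{2-\ga}}\Big).\label{E:Asymp}
	\end{align}
\end{theorem}

\begin{remark}
	The case $n=4$ is the Main Theorem of~\cite{AHS}. The global argument given there requires $\ga>\frac{10+n}{9}$, so it covers part of the range for $n=6$ and none of it for $n\geq8$. Its authors expected this restriction to be technical, and Theorem~\ref{T:Main} confirms that it is.
\end{remark}

The proof consists in establishing the inequality
\begin{align}
	\dot x>3kxv\qquad\text{for all }y>0.\label{E:Barrier}
\end{align}
It is suggested by the classical pressureless free fall (compare~\cite{Penston}), for which $\si=0$, $g=\frac12v^2$ and $\dot x=\frac32xv$. We lower the rate from $\frac32$ to $3k$ because the ratio $\si w^\ga/g$ of pressure to gravity has logarithmic derivative exactly $3kv$. Thus~\eqref{E:Barrier} says that $x$ grows faster than this ratio, and it integrates to an upper bound on the pressure. That bound keeps the flow supersonic, keeps $v$ positive and allows~\eqref{E:Barrier} to be propagated. Monotonicity and the decay of $v$ are then read off from~\eqref{E:Barrier} itself.

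Several ingredients come from~\cite{AHS}. These are the expansion in powers of $y^{n-2}$, the use of a pressure bound that is sharp to first order at the centre, and the idea of differentiating the equation for $\om$ at a first point of contact, which is applied there to $\om'=0$. The barrier~\eqref{E:Barrier} and the differential inequality of Lemma~\ref{L:Key} are the new elements. For local existence we use, and prove, the version for systems of a classical theorem of Briot and Bouquet~\cite{BB}. Shamaoon~\cite{Shamaoon} has recently applied that theorem to the centre of self-similar collapse in mass coordinates.

\section{Local Existence}

Set
\begin{align}
	z &:= y^{n-2}, & \la &:= (1-2k)(1+3k), & \ka &:= \frac{\la}{3kn\ell}.\label{E:kappa}
\end{align}
Note that $\la$ decreases from $\frac78$ to $0$ as $k$ increases from $\frac14$ to $\frac12$.

\begin{theorem}[Local existence]\label{T:Local}
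	Near $y=0$, the system~\eqref{E:x}--\eqref{E:g} has a solution given by convergent power series in $z$. It satisfies, for some $x_1>0$,
	\begin{align*}
		x &= x_1z+O(z^2), & g &= \frac29-\frac{x_1}{3k}z+O(z^2), & \si &= \ka x_1z+O(z^2).
	\end{align*}
\end{theorem}

\subsection{Analytic Solutions at a Singular Point}

\begin{lemma}[Briot--Bouquet]\label{L:BB}
	Let $f(z,X)\in\mathbb{R}^2$ be real-analytic near the origin of $\mathbb{R}\times\mathbb{R}^2$, with $f(0,0)=0$. Suppose that no eigenvalue of $A=D_Xf(0,0)$ is a positive integer. Then $z\frac{dX}{dz}=f(z,X)$ has a real-analytic solution near $z=0$ with $X(0)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be the Banach space of real power series $a=\sum_{j\geq1}a_jz^j$ with $\|a\|=\sum|a_j|<\infty$, and put $R(z,X)=f(z,X)-AX$. Since $\|ab\|\leq\|a\|\|b\|$, substitution into the Taylor series of $R$ defines an analytic map $(\epsilon,X)\mapsto R(\epsilon z,X)$ from a neighbourhood of the origin in $\mathbb{R}\times\mathcal{B}^2$ to $\mathcal{B}^2$. This map and its $X$-derivative vanish at the origin.

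The matrices $(jI-A)^{-1}$, $j\geq1$, exist and are uniformly bounded. Multiplying the $j$th coefficient by $(jI-A)^{-1}$ therefore defines a bounded operator $T$ on $\mathcal{B}^2$. By the implicit function theorem, $X=TR(\epsilon z,X)$ has a solution $X\in\mathcal{B}^2$ for small $\epsilon>0$. Comparing coefficients gives $z\frac{dX}{dz}=f(\epsilon z,X)$ for $|z|<1$, so $X(z/\epsilon)$ is the required solution.
\end{proof}

\subsection{Proof of Local Existence Theorem}

\begin{proof}[Proof of Theorem~\ref{T:Local}]
Let $X=\big(x,g-\frac29\big)$. We have
\begin{align*}
	\dot X=(n-2)wz\frac{dX}{dz},\qquad (n-2)\ell=2k,\qquad v(1-v)=\frac29+\frac x3-x^2,
\end{align*}
and by~\eqref{E:sigma}, $\si$ is $z$ times a positive analytic function of $X$. Thus~\eqref{E:x}--\eqref{E:g} has the form treated in Lemma~\ref{L:BB}, with
\begin{align*}
	A=\frac{1}{2k}\begin{pmatrix}\frac13&-1\\[2pt]-\frac23&0\end{pmatrix}.
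\end{align*}
The eigenvalues are $\frac{1}{2k}\in(1,2)$ and $-\frac{1}{3k}<0$, so the lemma provides an analytic solution. Let $x_1$, $g_1$ and $\si_1>0$ be the coefficients of $z$ in $x$, $g$ and $\si$. At first order the equations give
\begin{align*}
	2kx_1=\tfrac13x_1-g_1-n\ell\si_1,\qquad 2kg_1=-\tfrac23x_1.
\end{align*}
Hence $g_1=-\frac{x_1}{3k}$ and $n\ell\si_1=\frac{\la}{3k}x_1$. This means $\si_1=\ka x_1$, and so $x_1>0$.
\end{proof}

\section{Global Existence}

\subsection{Existence of Supersonic Collapse}

We continue the solution of Theorem~\ref{T:Local} as far as possible within the region $w,g,S>0$. For $y>0$ the system is regular and analytic in this region, so the solution stays analytic. Define a function $Z$ by
\begin{align}
	\si=\ka Z\,\frac{9g}{2}\Big(\frac{\ell}{w}\Big)^\ga.\label{E:Z}
\end{align}
By Theorem~\ref{T:Local}, $Z=x_1z+O(z^2)$. By~\eqref{E:sigma}, $Z$ is a positive constant multiple of $y^{n-2}g^{\ga-2+\frac n3}$. Therefore
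\begin{align}
	\frac{\dot Z}{Z}=(n-2)w-(n+3\ga-6)x=3kv,\qquad\quad \frac{\dot\si}{\si}=3kv-3x-\ga\frac{\dot x}{w}.\label{E:Zdot}
\end{align}
The barrier~\eqref{E:Barrier} is equivalent to the positivity of
\begin{align*}
	H:=S(\dot x-3kxv).
\end{align*}
The next lemma will show both that $H$ is positive near the centre and that it stays positive.

\begin{lemma}[Differential inequality]\label{L:Key}
	There is a continuous function $\Lambda(y)$ with $\Lambda(0)=\frac13-2k$ such that, wherever $0<x<\frac23$ and $g\leq\frac29$,
	\begin{align}
		\dot H\geq\Lambda H+v\Big(\frac{\la\ell}{w}(x-Z)+\frac92(1-2k)^2x^2\Big).\label{E:Key}
	\end{align}
\end{lemma}

\begin{proof}
By~\eqref{E:x}, $H=J-g-\si K$, where $J$ and $K$ are the following functions of $x$ alone:
\begin{align*}
	J &:= v\Big(\frac13+(1-3k)x\Big), & K &:= n\ell-3\ga xm, & m &:= 1+\frac{kv}{w}.
\end{align*}
Differentiating and using~\eqref{E:g} and~\eqref{E:Zdot}, we find that $g$ drops out of the combination
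\begin{align*}
	\dot H+3xH=\Big(J_x-\si K_x+\frac{\ga\si K}{w}\Big)\dot x+3xJ-3kv\si K.
\end{align*}
Substituting $\dot x=3kxv+H/S$ gives
\begin{align}
	\dot H=\Lambda H+3x(J+kvJ_x)-3kv\si L,\label{E:Hdot}
\end{align}
where
\begin{align*}
	\Lambda &:= \frac1S\Big(J_x-\si K_x+\frac{\ga\si K}{w}\Big)-3x, & L &:= xK_x+\Big(1-\frac{\ga x}{w}\Big)K.
\end{align*}
From $J_x=\frac13-2k-2(1-3k)x$ we obtain $\Lambda(0)=\frac13-2k$ and
\begin{align}
	3(J+kvJ_x)=v\big(\la+3(1-2k)(1-3k)x\big).\label{E:J}
\end{align}
From $m_x=-kc/w^2$ we obtain
\begin{align*}
	n\ell-L=3\ga xm\Big(2-\frac{\ga x}{w}\Big)+\frac{\ga x}{w}\Big(n\ell-3kc\,\frac{x}{w}\Big).
\end{align*}
Both terms on the right are positive, because $m>0$, $0<x<w$, $\ga<2$ and $3kc=2k+3k\ell<n\ell$. Hence $L<n\ell$. Also $\si\leq\ka Z\ell/w$, by~\eqref{E:Z} and $g\leq\frac29$. Since $\ell/w=1-x/w$, it follows that
\begin{align}
	3k\si L\leq\frac{\la\ell}{w}Z=\la x-\frac{\la x^2}{w}-\frac{\la\ell}{w}(x-Z).\label{E:L}
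\end{align}
Combining~\eqref{E:Hdot}--\eqref{E:L} yields
\begin{align*}
	\dot H\geq\Lambda H+v\bigg(\frac{\la\ell}{w}(x-Z)+(1-2k)\Big(\frac{1+3k}{w}+3-9k\Big)x^2\bigg).
\end{align*}
Finally, $1+3k>\frac74$ and $w<c<\frac76$, so $\frac{1+3k}{w}>\frac32$. This gives~\eqref{E:Key}.
\end{proof}

\begin{lemma}\label{L:Initial}
	We have $H>0$ for all sufficiently small $y>0$.
\end{lemma}

\begin{proof}
The analytic function $N=x-Z$ has the form $N_2z^2+O(z^3)$, and $H=S(\dot N-3kvN)$ by~\eqref{E:Zdot}. To leading order the dot multiplies $z^2$ by $4k$, so
\begin{align*}
	H=2kN_2z^2+O(z^3),\qquad \dot H=8k^2N_2z^2+O(z^3).
\end{align*}
By Theorem~\ref{T:Local}, inequality~\eqref{E:Key} applies for small $y>0$. Dividing it by $z^2$ and letting $z\to0$ gives
\begin{align*}
	\Big(8k^2-2k\big(\tfrac13-2k\big)-\tfrac23\la\Big)N_2\geq3(1-2k)^2x_1^2>0.
\end{align*}
The coefficient of $N_2$ equals $\frac23(4k-1)(6k+1)$, which is positive because $k>\frac14$. Thus $N_2>0$.
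\end{proof}

\begin{theorem}[Global existence]\label{T:Global}
	The solution exists for all $y>0$ and satisfies
	\begin{align}
		0<x<\tfrac23,\qquad g>0,\qquad S>0,\qquad H>0,\label{E:Region}
	\end{align}
	as well as the pressure bound
	\begin{align}
		\si\leq\ka x\,\frac{9g}{2}\Big(\frac{\ell}{w}\Big)^\ga.\label{E:Pressure}
	\end{align}
\end{theorem}

\begin{proof}
Let $(0,Y)$ be the maximal interval on which the solution exists and satisfies~\eqref{E:Region}. Then $Y>0$ by Theorem~\ref{T:Local} and Lemma~\ref{L:Initial}. On this interval $x$ increases from $0$ and $g$ decreases from $\frac29$. Moreover, $\dot x/x>3kv=\dot Z/Z$, so $x/Z$ increases from its limit $1$ at the origin. Hence $Z<x$, and~\eqref{E:Pressure} holds on $(0,Y)$. Suppose that $Y<\infty$.

\medskip
\noindent\emph{Step 1: The solution continues supersonically past $Y$.}\\
We use~\eqref{E:Pressure} together with $4x\ell\leq w^2$, $n\ell>2k$, $\la<\frac78$ and $\frac{\ga}{k^2}=\frac1k+\frac{4}{3k^2}<\frac{76}{3}$ to obtain
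\begin{align*}
	1-S=\frac{\ga\si}{w}\leq\ga\ka\frac{x\ell}{w^2}\leq\frac{\ga\ka}{4}<\frac{\ga\la}{24k^2}<\frac{133}{144}.
\end{align*}
The bounded monotone functions $x$ and $g$ have limits at $Y$. The limit of $x$ is positive, and so is that of $g$, because $yg'/g=-3x/w>-3$. The solution therefore extends past $Y$ with $x,g,S>0$. By maximality, either $v(Y)=0$ or $H(Y)=0$.

\medskip
\noindent\emph{Step 2: $v(Y)>0$.}\\
Suppose that $v(Y)=0$, so that $x=\frac23$ and $w=c$ at $Y$. Note that $2\ga-n\ell=\frac83-2\ell>0$. At $Y$, equation~\eqref{E:x} and the bounds~\eqref{E:Pressure} and $\ga-1>\frac{7}{12}$ give
\begin{align*}
	0\leq S\dot x=-g+\big(\tfrac83-2\ell\big)\si\leq(\Theta-1)g,\qquad \Theta:=\frac{\la}{kn}\cdot\frac{\frac83-2\ell}{c}\Big(\frac{\ell}{c}\Big)^{\frac{7}{12}}.
\end{align*}
We reach a contradiction by showing that $\Theta<1$. For fixed $n$, each of $\la$, $\ell^{7/12}/k$, $\frac83-2\ell$ and $1/c$ is a positive decreasing function of $k\in\big[\frac14,\frac12\big)$. Evaluating at $k=\frac14$, we get
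\begin{align*}
	\Theta<\frac{7(8n-19)}{n(4n-5)}\Big(\frac{3}{4n-5}\Big)^{\frac{7}{12}}.
\end{align*}
For $n=4$ the right-hand side is $\frac{91}{44}\big(\frac{3}{11}\big)^{7/12}$. Both $1.9^2$ and $1.1^{12}<1.5^3$ are less than $\frac{11}{3}$, so $\big(\frac{11}{3}\big)^{7/12}>1.9\times1.1>\frac{91}{44}$, as required. For $n\geq6$ the right-hand side is less than $\frac{14}{n}\big(\frac{3}{19}\big)^{1/2}<\frac73\cdot\frac25<1$.

\medskip
\noindent\emph{Step 3: $H(Y)>0$.}\\
By Step 2, Lemma~\ref{L:Key} applies at $Y$, where $x\geq Z$. If $H(Y)=0$, then~\eqref{E:Key} gives $\dot H(Y)>0$. This is impossible, since $H>0$ on $(0,Y)$.

\medskip
Both alternatives in Step 1 are excluded, so $Y=\infty$.
\end{proof}

\subsection{Far-Field Behaviour of $\rho$ and $\om$}

\begin{lemma}\label{L:Asymp}
	There is a constant $g_\infty>0$ such that, as $y\to\infty$,
	\begin{align*}
		v=O\big(y^{-1/c}\big),\qquad g=g_\infty y^{-2/c}+O\big(y^{-3/c}\big).
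	\end{align*}
\end{lemma}

\begin{proof}
For $y\geq1$, the inequality $H>0$ gives $yv'=-\dot x/w\leq-\epsilon v$, where $\epsilon=3kx(1)/c>0$. Thus $v=O(y^{-\epsilon})$. By~\eqref{E:g},
\begin{align}
	y\frac{d}{dy}\log\big(y^{2/c}g\big)=\frac2c-\frac{3x}{w}=\frac{3\ell v}{cw},\label{E:gFar}
\end{align}
so $y^{2/c}g$ converges to a limit $g_\infty\in(0,\infty)$. By~\eqref{E:Pressure}, both $\si$ and $1-S$ are then $O(y^{-2/c})$, and~\eqref{E:x} becomes
\begin{align*}
	yv'=-\frac{v(1-v)}{c-v}+O\big(y^{-2/c}\big)=-\Big(\frac1c+O(y^{-\epsilon})\Big)v+O\big(y^{-2/c}\big).
\end{align*}
Hence $V=y^{1/c}v>0$ satisfies $V'\leq Cy^{-1-\epsilon}V+Cy^{-1-1/c}$ for $y\geq1$ and some constant $C$. By Gr\"onwall's inequality $V$ is bounded, which is the first claim. Dividing~\eqref{E:gFar} by $y$ and integrating from $y$ to $\infty$ now gives the second.
\end{proof}

\subsection{Proof of the Main Theorem}\label{SS:Proof}

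\begin{proof}[Proof of Theorem~\ref{T:Main}]
Take the solution of Theorem~\ref{T:Global} and set
\begin{align*}
	\rho=\frac{3\ell}{4\pi}\,\frac{g}{w},\qquad \om=\beta w=2-\ga-\beta v.
\end{align*}
These functions are positive and real-analytic on $[0,\infty)$, with $\rho(0)=\frac{1}{6\pi}$ and $\om(0)=\beta\ell=\frac{4-3\ga+\al}{3}$. By Lemma~\ref{L:Reduction} they solve~\eqref{E:rho}--\eqref{E:omega}, and $G=-y^2\om^2S$ vanishes at $y=0$ and is negative for $y>0$. For $y>0$ we have $w'>0$ and $g'<0$ by~\eqref{E:Region} and~\eqref{E:g}, so $\rho'<0<\om'$. Since $w=c-v$ and $\frac2c=\frac{2-\al}{2-\ga}$, Lemma~\ref{L:Asymp} gives~\eqref{E:Asymp} with $\rho_\infty=\frac{3\ell g_\infty}{4\pi c}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Informal}]
As $n$ is even, $\rho$, $\om$, $g$ and $p=y^n\rho^\ga(\rho\om)^{n/3}$ are analytic functions of $y^2$ near the origin. The fields~\eqref{E:Ansatz} are therefore smooth on $(-\infty,0)\times\mathbb{R}^3$, and $\varrho(t,0)=(6\pi t^2)^{-1}\to\infty$ as $t\to0^-$.

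It remains to check the equations. By~\eqref{E:g}, $(y^3g)'=4\pi y^2\rho$, so the radial potential with $\nabla\varphi=t^{-2}g\boldsymbol{r}$ solves~\eqref{E:Poi}. Also by~\eqref{E:g}, $\dot p/p=\ga\dot\rho/\rho+n\ell$. With $\boldsymbol{u}=v\boldsymbol{r}/t$, equations~\eqref{E:Con}, \eqref{E:Mom} and~\eqref{E:Ent} become, respectively,
\begin{align*}
	2+\frac{\dot\rho}{\rho}-3v+\frac{\dot x}{w}=0,\qquad \dot x-v(1-v)+\si\frac{\dot p}{p}+g=0,\qquad n\ell=2c-4+2\ga.
\end{align*}
The first is~\eqref{E:Red2}, the second follows from~\eqref{E:Red2} and~\eqref{E:x}, and the third is the identity in~\eqref{E:Ranges}.
\end{proof}

\end{document}
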